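\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ex}{\hat{\rm{ex}}}
\newcommand{\td}{\hat{\pi}}

\title{On the order of magnitude of degenerate cover Tur\'an numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The cover Tur\'an number $\ex_k(n,G)$ is the largest number of pairs covered by a $k$-uniform hypergraph on $n$ vertices with no Berge copy of the graph $G$. Lu and Wang showed that $\ex_3(n,G)=o(n^2)$ exactly for the subgraphs of two explicit families $F_{s,t}$ and $G_{s,t}$, and asked for the rate of growth. For $s\ge 6$ and large $t$, we prove that $\ex_3(n,F_{s,t})=\Theta(n^{2-1/D})$, where $D=(s+1)^2/2$ for odd $s$ and $D=s(s+3)/2$ for even $s$. For $G_{s,t}$ we prove lower and upper bounds of the same form with $D=s^2+O(s)$. In contrast, every bipartite subgraph of these graphs has Tur\'an number $O(n^{2-1/(4s+4)})$. For all $k\ge3$, we also determine the cover Tur\'an density of every triangle-free graph that becomes bipartite after deleting one vertex, with a power saving whenever the density is zero.
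\end{abstract}

\section{Introduction}
A \emph{$k$-graph} is a hypergraph all of whose hyperedges have $k$ vertices. The \emph{co-degree} $d(u,v)$ of two vertices is the number of hyperedges containing both. The \emph{shadow} $\partial(\cH)$ of a hypergraph $\cH$ is the graph formed by the pairs of positive co-degree. Following Gerbner and Palmer \cite{GP}, we say that $\cH$ contains a \emph{Berge-$G$} if $\partial(\cH)$ has a copy of the graph $G$ whose edges can be assigned distinct hyperedges containing them. As usual, $ex(n,G)$ is the Tur\'an number of $G$.

Tur\'an problems for Berge hypergraphs have been studied most closely for cycles and complete bipartite graphs. Bollob\'as and Gy\H{o}ri \cite{BG} proved that the largest Berge-$C_5$-free $3$-graph has $\Theta(n^{3/2})$ hyperedges, and Cui, Gy\H{o}ri, Zhang and Zhu \cite{CGZZ} recently found the asymptotics. Gy\H{o}ri and Lemons \cite{GL} proved the upper bound $O(n^{1+1/\ell})$ for Berge cycles of length $2\ell$ or $2\ell+1$, where $\ell\ge2$. For complete bipartite graphs, see \cite{AS,GMV,MYZ}. Gr\'osz, Methuku and Tompkins \cite{GMT} showed that for any $G$, a Berge-$G$-free $k$-graph has $o(n^2)$ hyperedges once $k$ is large enough. Gerbner \cite{Gerbner} improved their bound on $k$.

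Lu and Wang \cite{LW} proposed counting covered pairs in place of hyperedges. Their \emph{cover Tur\'an number} $\ex_k(n,G)$ is the maximum of $|E(\partial(\cH))|$ over all Berge-$G$-free $k$-graphs $\cH$ on $n$ vertices, and the \emph{cover Tur\'an density} is
\[\td_k(G)=\limsup_{n\to\infty}\frac{\ex_k(n,G)}{\binom n2}.\]
They proved that $\td_k(G)\le 1-1/(\chi(G)-1)$ and determined $\td_3(G)$ for every $G$. The main step was to describe the \emph{$3$-degenerate} graphs, where $G$ is called $k$-degenerate if $\td_k(G)=0$. The description uses two families of graphs, shown in Figure \ref{fig:families}.

\begin{itemize}
\item The graph $F_{s,t}$ has a matching $vv',b_1c_1,\dots,b_sc_s$, whose vertices we call the \emph{roots}. Put $B=\{b_1,\dots,b_s\}$ and $C=\{c_1,\dots,c_s\}$. Each of the three sets $B\cup\{v\}$, $C\cup\{v\}$ and $C\cup\{v'\}$ is completely joined to its own set of $t$ new vertices.
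\item The graph $G_{s,t}$ has as roots a vertex $v$ and two disjoint $s$-sets $A$ and $B$. Its other vertices form a matching $u_1w_1,\dots,u_{2t}w_{2t}$. Every $u_i$ is joined to all of $A$, every $w_i$ is joined to all of $B$, and $v$ is joined to $u_1,\dots,u_t$ and $w_{t+1},\dots,w_{2t}$.
\end{itemize}

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=0.9,
 cl/.style={circle,draw,minimum size=7.5mm,inner sep=0pt},
 pt/.style={circle,fill,inner sep=1.6pt},
 mt/.style={double,double distance=2pt}]
\node[pt,label=below:$v$] (v) at (-1,-1.5) {};
\node[pt,label=below:$v'$] (vv) at (1,-1.5) {};
\node[cl] (R) at (-2,0) {$t$};
\node[cl] (P) at (0,0) {$t$};
\node[cl] (Q) at (2,0) {$t$};
\node[cl] (B) at (-1,1.5) {$B$};
\node[cl] (C) at (1,1.5) {$C$};
\draw (B)--(R)--(v)--(P)--(C)--(Q)--(vv)--(v);
\draw[mt] (B)--(C);
\begin{scope}[xshift=7cm]
\node[pt,label=right:$v$] (o) at (0,0) {};
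\node[cl] (A1) at (-2,0) {$A$};
\node[cl] (B1) at (2,0) {$B$};
\node[cl] (U1) at (-1,-1.5) {$t$};
\node[cl] (W1) at (1,-1.5) {$t$};
\node[cl] (U2) at (-1,1.5) {$t$};
\node[cl] (W2) at (1,1.5) {$t$};
\draw (U2)--(A1)--(U1)--(o)--(W2)--(B1)--(W1);
\draw[mt] (U1)--(W1);
\draw[mt] (U2)--(W2);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{$F_{s,t}$ and $G_{s,t}$. Single lines are complete joins and double lines are perfect matchings.}
\label{fig:families}
\end{figure}

By \cite[Corollary 2]{LW}, a graph is $3$-degenerate if and only if it is contained in some $F_{s,t}$ or $G_{s,t}$. Thus these two families play the part that $K_{s,t}$ plays in the classical Tur\'an problem. The proof in \cite{LW} uses the regularity lemma and gives only the bound $o(n^2)$. Lu and Wang asked for the asymptotics of the cover Tur\'an numbers of $3$-degenerate graphs \cite[Question 2]{LW}, and for a description of the $k$-degenerate graphs when $k\ge4$ \cite[Question 1]{LW}.

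Recall that $ex(n,K_{s,t})=\Theta(n^{2-1/s})$ when $t$ is large in terms of $s$ \cite{KST,KRS}. Our first theorem is the analogue of this result for $F_{s,t}$.

\begin{theorem}\label{thm:F}
Let $s\ge6$ and let $t$ be sufficiently large in terms of $s$. Then
\[\ex_3(n,F_{s,t})=\Theta\big(n^{2-1/D}\big),\qquad\text{where}\quad
D=\begin{cases}(s+1)^2/2&\text{if $s$ is odd,}\\ s(s+3)/2&\text{if $s$ is even.}\end{cases}\]
\end{theorem}

For the second family we find the saving in the exponent up to a factor of $1+O(1/s)$.

\begin{theorem}\label{thm:G}
Let $s\ge2$ and let $t$ be sufficiently large in terms of $s$. Then
\[\ex_3(n,G_{s,t})=\Omega\big(n^{2-1/s^2}\big)\qquad\text{and}\qquad \ex_3(n,G_{s,t})=O\big(n^{2-1/(s^2+3s+1)}\big).\]
\end{theorem}

\begin{remark}\label{rem:AKS}
Alon, Krivelevich and Sudakov \cite{AKS} proved that $ex(n,H)=O(n^{2-1/(4d)})$ if $H$ is bipartite and each of its subgraphs has a vertex of degree at most $d$. Hence every bipartite subgraph of $F_{s,t}$ or $G_{s,t}$ has Tur\'an number $O(n^{2-1/(4s+4)})$. So no bipartite subgraph accounts for the quadratic dependence on $s$ in Theorems \ref{thm:F} and \ref{thm:G}. Our lower bounds come from the triangles of a tripartite graph whose three pairs of parts have very different densities.
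\end{remark}

We next turn to arbitrary $3$-degenerate graphs and to higher uniformity. Call $G$ \emph{nearly bipartite} if it is triangle-free and has a vertex $v$ for which $G-v$ is bipartite. Every $3$-degenerate graph is nearly bipartite.

An \emph{$(a,b)$-partition} of $G$ divides $V(G)$ into \emph{left blocks} of size at most $a$ and \emph{right blocks} of size at most $b$. We require that no edge joins two different blocks on the same side, and that at most one edge joins any left block to any right block. This is a two-sided form of the admissible partitions of \cite{GMT}. Contracting the blocks gives a bipartite graph $Q$, the \emph{quotient}. Let $z(n,Q)$ be the largest number of edges in a bipartite graph with parts $X,Y$ of size $n$ that has no copy of $Q$ with its left side in $X$ and its right side in $Y$.

\begin{theorem}\label{thm:general}
Let $k\ge3$, and let $G$ be a triangle-free graph with a vertex $v$ such that $G-v$ is bipartite.
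\begin{enumerate}[(1)]
\item If $G$ has no $(a,k-a)$-partition for some $1\le a\le k-1$, then $\td_k(G)=1/2$.
\item Otherwise $\td_k(G)=0$. More precisely, let $Q_a$ be the quotient of an $(a,k-a)$-partition. If $r,r'\ge1$ satisfy $ex(n,G-v)=O(n^{2-1/r})$ and $z(n,Q_a)=O(n^{2-1/r'})$ for every $a$, then
\[\ex_k(n,G)=O\big(n^{2-1/(7krr')}\big).\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:power}
Let $k\ge3$ and $d\ge1$ be integers. If $G$ is nearly bipartite and $k$-degenerate, and every subgraph of $G$ has average degree at most $d$, then
\[\ex_k(n,G)=O\big(n^{2-1/(112k^2d^2)}\big).\]
In particular, every graph $G$ satisfies either $\td_3(G)\ge1/2$ or $\ex_3(n,G)=O(n^{2-\epsilon})$ for some $\epsilon>0$.
\end{corollary}

For $F_{s,t}$ one can take $d=2s+2$. So by Theorem \ref{thm:F}, the quadratic dependence on $d$ is best possible when $k=3$. The case $k=3$ of Theorem \ref{thm:general} also gives the difficult direction of the characterization in \cite{LW} without the regularity lemma.

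The lower bounds on $\td_3$ for $3$-chromatic graphs in \cite{LW} come from constructions of the following type. Let $a,b\ge1$ and $c\ge0$. Take pairwise disjoint $a$-sets $X_i$, $b$-sets $Y_j$ and one $c$-set $Z$, where the $X_i$ and the $Y_j$ each cover $n/2-O(1)$ vertices. Let $\cH(a,b,c)$ have all the hyperedges $X_i\cup Y_j\cup Z$. Its shadow has density $1/2+o(1)$. The hypergraphs $\cH(1,2,0)$ and $\cH(1,1,1)$ are the only obstructions to $3$-degeneracy, and Theorem \ref{thm:general} shows that these constructions suffice for nearly bipartite graphs in every uniformity. Our last result shows that they no longer suffice when two vertices must be deleted. Let $G^+_{s,t}$ be obtained from $G_{s,t}$ by adding a vertex $v'$ with the same neighbors as $v$.

\begin{theorem}\label{thm:two}
Let $k\ge4$ and $s\ge6k$, and let $t$ be sufficiently large. For large $n$, every $\cH(a,b,c)$ with $a+b+c=k$ contains a Berge copy of the triangle-free graph $G^+_{s,t}$. Nevertheless, $\td_k(G^+_{s,t})=1/2$.
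\end{theorem}

The constructions for Theorems \ref{thm:F} and \ref{thm:G} use the random algebraic method of Bukh \cite{Bukh} and Bukh and Conlon \cite{BC}, which Ma, Yuan and Zhang \cite{MYZ} applied to clique counts. The upper bounds use a form of dependent random choice \cite{FS}, organized as in entropy proofs of Sidorenko-type inequalities \cite{Szegedy}. The closest earlier power saving that we know of is due to Gishboliner, Shapira and Wigderson \cite{GSW}. They showed that a graph with many edge-disjoint triangles has polynomially many pentagons; see also \cite{GHIM,MS}. In hypergraph terms this concerns $3$-graphs with all co-degrees at most one, whereas our exponents are governed by co-degrees of polynomial size.

We do not determine leading constants, nor the order of magnitude for every $3$-degenerate graph. By \cite[Corollary 3]{LW}, the latter task includes finding the order of $ex(n,K_{s,s})$. Two more accessible problems remain open.

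\begin{question}
What is the exact exponent of $\ex_3(n,G_{s,t})$ for large $t$?
\end{question}

\begin{question}
Does Theorem \ref{thm:F} hold for $2\le s\le5$? Our lower bound is valid in this range.
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems \ref{thm:F} and \ref{thm:G}}

Throughout this section, $m=\lceil(s+1)/2\rceil$. The number $D$ in Theorem \ref{thm:F} can be written as
\begin{equation}\label{eq:D}
D=s+1+m(s-1).
\end{equation}

\subsection{Constructions for Theorems \ref{thm:F} and \ref{thm:G}}

We need two facts about polynomials over finite fields.

\begin{lemma}[{\cite[Section 2.3]{BC}}]\label{lem:BC}
\leavevmode
\begin{enumerate}[(a)]
\item Let $f$ be a uniformly random polynomial over $\F_q$ of degree at most $\ell$ in a given number of variables. If $j\le \ell+1$ and $q>\binom j2$, then $f$ vanishes at any $j$ given distinct points with probability $q^{-j}$.
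\item For every $\ell$ there is $K$ such that the following holds for large $q$. Any system of at most $\ell$ polynomials over $\F_q$, of degree at most $\ell$ and in at most $\ell$ variables, has either at most $K$ or at least $q/2$ common zeros over $\F_q$.
\end{enumerate}
\end{lemma}

Fix integers $s\ge2$ and $D\ge2s$. Given three disjoint sets $X,Y,Z$, we assign \emph{weights} to the pairs of parts:
\[w(X,Y)=1,\qquad w(Y,Z)=s,\qquad w(X,Z)=D-s.\]
If $W$ is a part and $T$ is a set of vertices outside $W$, let $w(T,W)$ be the sum, over $u\in T$, of the weight between $W$ and the part containing $u$.

\begin{lemma}\label{lem:construction}
There is $K=K(s,D)$ such that for every large prime $q$ there is a tripartite graph $\Gamma$, with parts $X,Y,Z$ of size $q^D$, satisfying the following.
\begin{enumerate}[(1)]
\item At least $q^{2D-1}/4$ edges of $\Gamma$ lie in triangles.
\item If $W$ is a part, $T$ is a set of at most $s+1$ vertices outside $W$, and $w(T,W)\ge D$, then $T$ has at most $K$ common neighbors in $W$.
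\end{enumerate}
\end{lemma}
\begin{proof}
Let $X,Y,Z$ be copies of $\F_q^D$ and put $M=D(s+1)+2$. For each pair of parts, of weight $w$ say, choose $w$ independent random polynomials of degree at most $M(s+1)$ in $2D$ variables. Join two vertices from these parts if all $w$ polynomials vanish on the pair. By Lemma \ref{lem:BC}(a), a pair of weight $w$ is an edge with probability $q^{-w}$, and any $M(s+1)$ of these events are independent.

Fix $T$ and $W$ as in (2), and let $\xi$ count the common neighbors of $T$ in $W$. Any $j\le M$ given vertices of $W$ are all common neighbors with probability at most $q^{-Dj}$. Hence $\E[\xi^M]\le\sum_{j=1}^Mj^M=O(1)$. By Lemma \ref{lem:BC}(b) and Markov's inequality,
\[\Pr(\xi>K)=\Pr(\xi\ge q/2)=O(q^{-M}).\]
There are $O(q^{D(s+1)})$ choices for $T$ and $W$, so (2) fails with probability $O(q^{-2})$.

Now fix $x\in X$ and $y\in Y$. The number of their common neighbors in $Z$ has mean $1$ and second moment at most $2$, so it is positive with probability at least $1/2$. This event is independent of whether $xy$ is an edge. Thus the expected number of edges between $X$ and $Y$ that lie in triangles is at least $q^{2D-1}/2$. The outcomes violating (2) contribute $O(q^{2D-2})$ to this expectation, so some outcome satisfies both (1) and (2).
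\end{proof}

The triangles of $\Gamma$ form a $3$-graph whose shadow is contained in $\Gamma$. By (1) and Bertrand's postulate, $\ex_3(n,G)=\Omega(n^{2-1/D})$ whenever the graphs $\Gamma$ are $G$-free. The lower bounds in Theorems \ref{thm:F} and \ref{thm:G} therefore follow from the next claim.

\begin{claim}\label{cl:free}
Let $t>3K$. If $D$ is given by \eqref{eq:D}, then $\Gamma$ is $F_{s,t}$-free. If $D=s^2$, then $\Gamma$ is $G_{s,t}$-free.
\end{claim}
\begin{proof}
In both cases $2s\le D\le s(s+1)$. Let $T$ be a set of $s+1$ vertices with at least $t$ common neighbors. Some part $W$ contains more than $K$ of them, so $T$ avoids $W$ and $w(T,W)<D$. We have $W\ne Z$, since otherwise $w(T,W)\ge s(s+1)$. If $W=X$, then $T$ avoids $Z$, since otherwise $w(T,W)\ge(D-s)+s$. Thus
\begin{equation}\label{eq:alternative}
\text{either}\quad T\subseteq Y,\qquad\text{or}\quad T\subseteq X\cup Z\ \text{ and }\ s+1+(s-1)|T\cap Z|<D.
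\end{equation}

Suppose that $\Gamma$ contains $F_{s,t}$, with $D$ as in \eqref{eq:D}. Apply \eqref{eq:alternative} to $B\cup\{v\}$, $C\cup\{v\}$ and $C\cup\{v'\}$. The second set meets the other two, so all three satisfy the same alternative. The roots span edges, so they cannot all lie in $Y$. Hence they lie in $X\cup Z$, and each of the three sets has at most $m-1$ vertices in $Z$. Since $B\cup\{v\}$ and $C\cup\{v'\}$ contain all the roots, at most $2(m-1)\le s$ roots lie in $Z$. But each of the $s+1$ matching edges has an end in $Z$, a contradiction.

Suppose that $\Gamma$ contains $G_{s,t}$, with $D=s^2$. Any $s$ vertices have at most $K$ common neighbors in $Z$. So all but at most $2K$ of the edges $u_iw_i$ run between $X$ and $Y$. By \eqref{eq:alternative} for $A\cup\{v\}$ and $B\cup\{v\}$, the roots lie either all in $Y$ or all in $X\cup Z$. In the first case no $u_i$ or $w_i$ lies in $Y$, a contradiction. In the second case, each of $A$ and $B$ either meets $X$, or lies in $Z$ and has weight $s(D-s)\ge D$ to $X$. Either way it has at most $K$ common neighbors in $X$. Then at most $2K$ of the edges $u_iw_i$ meet $X$, so $2t\le4K$, again a contradiction.
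\end{proof}

\subsection{Tools for the upper bounds}

Call a $k$-graph \emph{reduced} if it is $k$-partite with parts $X,Y,Z_1,\dots,Z_{k-2}$ and every pair in $X\times Y$ has co-degree at most one. When $k=3$ we write $Z$ for $Z_1$. The following reduction is used for $k=3$ in \cite{LW}.

\begin{lemma}\label{lem:reduce}
Every $k$-graph $\cH$ has a reduced subhypergraph with at least $k^{-k-2}|E(\partial(\cH))|$ hyperedges.
\end{lemma}
\begin{proof}
Take a minimal subhypergraph with the same shadow. It has at least $|E(\partial(\cH))|/k^2$ hyperedges, and in each of them we can fix a pair of co-degree one. Assign the vertices to the $k$ parts at random. Keep a hyperedge if it meets every part and its fixed pair lies in $X\cup Y$. Each hyperedge is kept with probability at least $k^{-k}$.
\end{proof}

We will work with a sequence of finite probability spaces, indexed by the number $n$ of vertices. Put $L=\log n$, where logarithms are natural. For random variables $U$ and $S$, let $h(U\mid S)$ be the random variable that equals $-\log\Pr(U=u\mid S=\sigma)$ when $(U,S)=(u,\sigma)$. Define $h(U)$ in the same way without the conditioning. The chain rule
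\[h(U,W\mid S)=h(U\mid S)+h(W\mid U,S)\]
holds pointwise. The expectation of $h$ is the Shannon entropy, but we need to control $h$ itself.

For real random variables $\alpha,\beta$, write $\alpha\preceq\beta$ if for every $\eta>0$ there is a constant $\lambda$ such that $\Pr(\alpha>\beta+\lambda)\le\eta$ for all large $n$. A bounded number of such inequalities may be added or chained.

\begin{lemma}\label{lem:info}
Let $j$ be fixed.
\begin{enumerate}[(a)]
\item If $N(S)$ is a set of size at most $M$ determined by $S$, then
\[\Pr\big(U\in N(S)\text{ and }h(U\mid S)\ge\log M+\lambda\big)\le \exp(-\lambda).\]
In particular, $h(U\mid S)\preceq jL$ if $U$ is a $j$-tuple of vertices.
\item $h(U\mid S,W)\preceq h(U\mid S)$.
\item Suppose that $U$ and $S$ are determined by $R$, and that $W$ is a $j$-tuple of vertices with $h(W\mid R)\succeq jL-\gamma$. Then $h(U\mid S,W)\succeq h(U\mid S)-\gamma$.
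\end{enumerate}
\end{lemma}
\begin{proof}
Given $S$, the event in (a) consists of at most $M$ values of $U$, each of conditional probability at most $\exp(-\lambda)/M$. For (b), note that
\[\E\big[\exp\big(h(U\mid S,W)-h(U\mid S)\big)\big]\le\sum_{\sigma,w}\Pr(S=\sigma,W=w)\sum_u\Pr(U=u\mid S=\sigma)=1,\]
and apply Markov's inequality. For (c), the chain rule gives
\[h(U\mid S,W)=h(U\mid S)+h(W\mid U,S)-h(W\mid S).\]
Here $h(W\mid U,S)\succeq h(W\mid R)$ by (b), and $h(W\mid S)\preceq jL$ by (a).
\end{proof}

We say that $U$ is \emph{spread given $S$ on an event $\cE$} if $\Pr(\cE\text{ and }h(U\mid S)\le\lambda)\to0$ for every constant $\lambda$. We omit $\cE$ when it is the whole space. If $U$ is spread given $S$ on $\cE$, then Lemma \ref{lem:info}(a) gives
\begin{equation}\label{eq:spread}
\Pr\big(\cE,\ U\in N(S)\text{ and }|N(S)|\le K\big)\to0
\end{equation}
for every constant $K$ and every set $N(S)$ determined by $S$. For example, a vertex that is spread given a bounded list of other vertices differs from all of them with high probability, that is, with probability $1-o(1)$.

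To \emph{resample $U$ given $S$} is to choose a new variable $U'$ from the conditional distribution of $U$ given $S$, independently of all earlier choices once $S$ is known. Then $(U',S)$ has the same distribution as $(U,S)$. Moreover, $h(U'\mid S)$ is unchanged if earlier variables are added to the condition.

\medskip
Both upper bounds start in the same way. Suppose that $\ex_3(n,G)$ is not $O(n^{2-1/D})$. By Lemma \ref{lem:reduce}, for infinitely many $n$ there is a reduced Berge-$G$-free $3$-graph $\cH$ on $n$ vertices with
\begin{equation}\label{eq:setup}
|E(\cH)|=\Theta\big(n^2\exp(-\theta)\big),\qquad\text{where }\theta=\theta(n)\ge0\text{ and }L-D\theta\to\infty.
\end{equation}
Fix $\omega=\omega(n)\to\infty$ with $\omega=o(L-D\theta)$. Then $L-j\theta-O(\omega)\to\infty$ for every $j\le D$. Condition \eqref{eq:setup} is preserved, with the same $\theta$, if we keep only a constant fraction of the hyperedges. We pass to subsequences of $n$ without further mention.

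Co-degrees will always refer to the current hypergraph, and $e=(x,y,z)\in X\times Y\times Z$ will be a uniformly random hyperedge of it. Since $x$ and $y$ determine $z$,
\begin{equation}\label{eq:basic}
\begin{gathered}
h(x,y)=h(e)=2L-\theta+O(1),\\
h(x\mid y,z)=\log d(y,z),\qquad h(y\mid x,z)=\log d(x,z).
\end{gathered}
\end{equation}
By Lemma \ref{lem:info}(a), it follows that
\begin{equation}\label{eq:degree}
h(y\mid x)=h(e\mid x)\succeq L-\theta,\qquad h(x\mid y)=h(e\mid y)\succeq L-\theta,\qquad h(e\mid z)\succeq L-\theta.
\end{equation}

\subsection{Proof of the upper bound in Theorem \ref{thm:F}}

Let $D$ be given by \eqref{eq:D}, and let $\cH$ satisfy \eqref{eq:setup}. Since $s\ge6$, we have $D\ge4s+1$. We will find a Berge-$F_{s,t}$ in $\cH$ for large $n$.

For a set or tuple $T$ of vertices, let $N(T)$ be the set of vertices $w\notin T$ such that the pairs $wu$ with $u\in T$ can be assigned distinct hyperedges. It suffices to place the roots so that the matching on them is covered by distinct hyperedges, and so that each of
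\[N(B\cup\{v\}),\qquad N(C\cup\{v\}),\qquad N(C\cup\{v'\})\]
has more than $K=3|E(F_{s,t})|$ elements. Indeed, we can then add the other vertices one at a time, taking each from the appropriate set and outside all hyperedges used so far. The hyperedges containing the new vertex are then unused.

We give two ways of placing the roots. The first applies when the co-degrees between $Y$ and $Z$ are small.

\begin{claim}\label{cl:small}
If at least half of the hyperedges satisfy $\log d(y,z)\le(s-1)\theta+\omega$, then $\cH$ contains a Berge-$F_{s,t}$.
\end{claim}
\begin{proof}
Keep only these hyperedges. By \eqref{eq:basic},
\[h(y,z)\succeq2L-s\theta-\omega,\qquad\text{and so}\qquad h(z\mid y)\succeq L-s\theta-\omega.\]
Resample $e$ given $y$ to obtain hyperedges $e_i=(x_i,y,z_i)$ for $0\le i\le s$. Each of $x_i$ and $z_i$ is spread given $y$ and $e_0,\dots,e_{i-1}$. Hence these $2s+2$ vertices are distinct with high probability.

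Fix a set of at most $m$ indices. Let $T=(t_0,\dots,t_s)$, where $t_i=z_i$ for these indices and $t_i=x_i$ for the others. The $t_i$ are independent given $y$, so
\begin{align*}
h(y\mid T)&=\sum_{i=0}^sh(t_i,y)-s\,h(y)-h(T)\\
&\succeq(s+1)(2L-\theta)-m\big((s-1)\theta+\omega\big)-sL-(s+1)L\\
&=L-D\theta-m\omega.
\end{align*}
Thus $y$ is spread given $T$. Also $y\in N(T)$ whenever the $e_i$ are distinct. By \eqref{eq:spread}, $|N(T)|>K$ with high probability.

Now set $(v,v')=(x_0,z_0)$. Set $(b_i,c_i)=(x_i,z_i)$ for $1\le i<m$, and $(b_i,c_i)=(z_i,x_i)$ for $m\le i\le s$. The hyperedges $e_i$ cover the matching. The sets $B\cup\{v\}$, $C\cup\{v\}$ and $C\cup\{v'\}$ have $s+1-m$, $m-1$ and $m$ vertices in $Z$ respectively. Since $s+1-m\le m$, the previous paragraph applies to all three.
\end{proof}

The second placement puts $v$ in $Z$ and all other roots in $X\cup Y$.

\begin{claim}\label{cl:apex}
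Let $B=(b_1,\dots,b_s)\in Y^s$ and $C=(c_1,\dots,c_s)\in X^s$ be random tuples such that $xb_i$, $b_ic_i$ and $c_iy$ always lie in $\partial(\cH)$. Suppose that each of $b_1,\dots,b_s,c_1,\dots,c_s$ is spread given $e$ and the earlier vertices of this list. Suppose also that, on an event $\cE$ of probability at least $1/2$,
\begin{itemize}
\item $x$ is spread given $(z,B)$, and
\item $y$ is spread given $(z,C)$, and also given $(x,C)$.
\end{itemize}
Then $\cH$ contains a Berge-$F_{s,t}$.
\end{claim}
\begin{proof}
With high probability $x$, $y$ and all the $b_i$ and $c_i$ are distinct. Set $v=z$ and $v'=x$. Different pairs in $X\times Y$ lie in different hyperedges, so the matching is covered by distinct hyperedges, with $e$ used for $vv'$. For the same reason,
\[x\in N(B\cup\{z\}),\qquad y\in N(C\cup\{z\}),\qquad y\in N(C\cup\{x\}),\]
where $e$ is used for $xz$, $yz$ and $yx$ respectively. By \eqref{eq:spread}, all three sets have more than $K$ elements with probability at least $1/2-o(1)$.
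\end{proof}

Put $\Lambda=L-(s+1)\theta-\omega$. After exchanging $X$ and $Y$ if necessary, one of the following cases holds.

\begin{description}
\item[Case 1:] At least a third of the hyperedges satisfy both $\log d(x,z)<\Lambda$ and $\log d(y,z)<\Lambda$.

Keep only these hyperedges. By symmetry, we may assume that the event $\cE=\{h(y\mid z)\ge h(x\mid z)\}$ has probability at least $1/2$. By \eqref{eq:basic}, \eqref{eq:degree} and Lemma \ref{lem:info}(b),
\begin{gather*}
h(x\mid z)=h(e\mid z)-\log d(x,z)\succeq s\theta+\omega,\\
h(x\mid z)+h(y\mid z)\succeq h(e\mid z)\succeq L-\theta.
\end{gather*}
Obtain each $b_i$ by resampling $y$ given $x$. Then obtain each $c_i$ by resampling $x$ given $(y,b_i)$. We have $h(b_i\mid x)\succeq L-\theta$ and
\begin{equation}\label{eq:fourcycle}
h(x\mid y,b_i)=h(x,y)+h(b_i\mid x)-h(y,b_i)\succeq L-2\theta.
\end{equation}
The same bound holds for $h(c_i\mid y,b_i)$, which has the same distribution. Hence each new vertex is spread given the earlier ones, and
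\[h(B\mid e)\succeq sL-s\theta,\qquad h(C\mid e)\succeq h(C\mid e,B)\succeq sL-2s\theta.\]
Lemma \ref{lem:info}(c) now gives $h(x\mid z,B)\succeq\omega$ and $h(y\mid x,C)\succeq L-(2s+1)\theta$. It also gives
\[2h(y\mid z,C)\succeq2h(y\mid z)-4s\theta\succeq\big(h(y\mid z)-h(x\mid z)\big)+L-(4s+1)\theta.\]
On $\cE$ the right-hand side is at least $L-(4s+1)\theta$, which tends to infinity. So Claim \ref{cl:apex} applies.

\item[Case 2:] At least a third of the hyperedges satisfy $\log d(x,z)\ge\Lambda$.

Keep only these hyperedges. This does not change $d(x,z)$ for any remaining hyperedge. By Claim \ref{cl:small}, we may assume that at least half of them now satisfy $\log d(y,z)>(s-1)\theta+\omega$.

This time obtain $b_1$ by resampling $y$ given $(x,z)$. As before, obtain $b_2,\dots,b_s$ by resampling $y$ given $x$, and each $c_i$ by resampling $x$ given $(y,b_i)$. The triple $(x,b_1,z)$ is a uniformly random hyperedge. Hence the event
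\[\cE=\{\log d(b_1,z)>(s-1)\theta+\omega\}\]
has probability at least $1/2$. Lemma \ref{lem:info}(c), with $R=(x,b_1,z)$ and $W=(b_2,\dots,b_s)$, gives
\[h(x\mid z,B)\succeq h(x\mid z,b_1)-(s-1)\theta=\log d(b_1,z)-(s-1)\theta.\]
So $x$ is spread given $(z,B)$ on $\cE$.

Next, $h(b_1\mid e)=\log d(x,z)\ge\Lambda$, and therefore
\[h(x\mid y,b_1)=h(e)+h(b_1\mid e)-h(y,b_1)\succeq\Lambda-\theta=L-(s+2)\theta-\omega.\]
For $i\ge2$ we still have \eqref{eq:fourcycle}. Thus each new vertex is spread given the earlier ones, and $h(C\mid e)\succeq sL-3s\theta-\omega$. Since $h(y\mid z)\succeq h(y\mid x,z)\ge\Lambda$, Lemma \ref{lem:info}(c) gives
\[h(y\mid z,C)\succeq L-(4s+1)\theta-2\omega,\qquad h(y\mid x,C)\succeq L-(3s+1)\theta-\omega.\]
Both bounds tend to infinity, so Claim \ref{cl:apex} applies.
\end{description}

In both cases $\cH$ contains a Berge-$F_{s,t}$. Together with Claim \ref{cl:free}, this proves Theorem \ref{thm:F}.\qed

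\subsection{Proof of the upper bound in Theorem \ref{thm:G}}

Let $D=s^2+3s+1$, and let $\cH$ satisfy \eqref{eq:setup}. In the next claim, $(u,w,v)$ is a fixed ordering of the three vertices $x,y,z$ of $e$.

\begin{claim}\label{cl:pairs}
Let $A$ and $B$ be random $s$-tuples of neighbors in $\partial(\cH)$ of $u$ and of $w$ respectively, each lying within one part. Suppose that
\begin{enumerate}[(i)]
\item each entry of $(A,B)$ is spread given $e$ and the earlier entries;
\item each of $u$ and $w$ is spread given $(v,A,B)$ on an event $\cE$ of probability at least $1/2$;
\item $e$ is spread given $(u,A,B)$, and also given $(w,A,B)$;
\item either $d(u,w)\ge2$ always, or $d(u,w)=1$ always.
\end{enumerate}
Then $\cH$ contains a Berge-$G_{s,t}$.
\end{claim}
\begin{proof}
We use $\rho=(v,A,B)$ as the roots. By (i), they are distinct with high probability. Call a pair $(u',w')$ of other vertices a \emph{left pair} if
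\[u'w',\qquad u'v,\qquad u'a\ \ (a\in A),\qquad w'b\ \ (b\in B)\]
can be assigned distinct hyperedges. Define a \emph{right pair} in the same way, with $w'v$ in place of $u'v$.

We first choose a second hyperedge $e^*$ containing $u$, and let $w^*$ be its vertex in the part of $w$. If $d(u,w)\ge2$ always, let $e^*$ be another hyperedge containing $u$ and $w$, chosen as a function of $e$. Then $w^*=w$.

If $d(u,w)=1$ always, obtain $e^*$ by resampling $e$ given $(u,A,B)$. Then $(e^*,A,B)$ has the same distribution as $(e,A,B)$. Since $u$ and $w^*$ determine $e^*$, condition (iii) shows that $w^*$ is spread given $(e,A,B)$. In particular $e^*\ne e$ with high probability, and $w^*$ is spread given $\rho$ by Lemma \ref{lem:info}(b).

In either case, $w^*$ is adjacent to all of $B$ and is spread given $\rho$ on $\cE$. Also, with high probability, $e^*\ne e$ and the entries of $(A,B)$ are distinct and avoid $e\cup e^*$. When this happens, use $e$ for $uv$, use $e^*$ for $uw^*$, and use arbitrary hyperedges for the pairs $ua$ and $w^*b$. These hyperedges are distinct, because no hyperedge contains two vertices from one part, or the four vertices $u,a,w^*,b$. So $(u,w^*)$ is a left pair with high probability.

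Let $N(\rho)$ be the vertex set of a maximal family of disjoint left pairs, chosen as a function of $\rho$. It meets every left pair, so with high probability it contains $u$ or $w^*$. By \eqref{eq:spread}, $\Pr(\cE\text{ and }|N(\rho)|\le2K)\to0$ for every constant $K$. The same argument applies to right pairs. Hence some choice of distinct roots has more than $K=3|E(G_{s,t})|$ disjoint pairs of each kind. Now select $t$ left pairs and $t$ right pairs one at a time, each avoiding all hyperedges used so far. This gives a Berge-$G_{s,t}$.
\end{proof}

After exchanging $X$ and $Y$ if necessary, one of the following cases holds.

\begin{description}
\item[Case 1:] At least a quarter of the hyperedges satisfy $\log d(y,z)\le s\theta+\omega$.

Keep only these. Then keep either the hyperedges with $d(x,z)=1$ or those with $d(x,z)\ge2$, whichever are more numerous. This gives (iv) for $(u,w,v)=(x,z,y)$. By \eqref{eq:basic},
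\[h(y\mid z)\succeq L-(s+1)\theta-\omega,\qquad h(z\mid y)\succeq L-(s+1)\theta-\omega.\]
Obtain each entry of $A$ by resampling $y$ given $x$, and each entry of $B$ by resampling $y$ given $z$. Then (i) holds, and $h(A,B\mid e)\succeq2sL-\gamma$ with $\gamma=(s^2+2s)\theta+s\omega$. By Lemma \ref{lem:info}(c),
\[h(z\mid y,A,B)\succeq L-(s+1)\theta-\omega-\gamma=L-D\theta-(s+1)\omega.\]
Similarly, by \eqref{eq:degree}, each of $h(x\mid y,A,B)$, $h(e\mid x,A,B)$ and $h(e\mid z,A,B)$ is $\succeq L-\theta-\gamma$. These bounds tend to infinity, so (ii) and (iii) hold.

\item[Case 2:] The event $\cE$ that both $\log d(y,z)$ and $\log d(x,z)$ exceed $s\theta+\omega$ has probability at least $1/2$.

Take $(u,w,v)=(x,y,z)$, so that (iv) holds. Obtain each entry of $A$ by resampling $y$ given $x$, and each entry of $B$ by resampling $x$ given $y$. Then (i) holds. By Lemma \ref{lem:info}(c), both $h(e\mid x,A,B)$ and $h(e\mid y,A,B)$ are $\succeq L-(2s+1)\theta$, which gives (iii). Given $y$, the tuple $B$ is independent of $(e,A)$. Hence
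\[h(x\mid z,A,B)\succeq h(x\mid y,z,A,B)=h(x\mid y,z,A)\succeq\log d(y,z)-s\theta.\]
The right-hand side exceeds $\omega$ on $\cE$. The same holds with $x$ and $y$ exchanged, which gives (ii).
\end{description}

In both cases Claim \ref{cl:pairs} yields a Berge-$G_{s,t}$. Together with Claim \ref{cl:free}, this proves Theorem \ref{thm:G}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:general}}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $\cH(a,k-a,0)$ contains a Berge-$G$, then the sets $X_i$ and $Y_j$ induce an $(a,k-a)$-partition of $G$, since only one hyperedge meets both $X_i$ and $Y_j$. So in case (1) we have $\td_k(G)\ge1/2$. The reverse inequality follows from $\chi(G)\le3$ and the bound $\td_k(G)\le1-1/(\chi(G)-1)$ of \cite[Theorem 1]{LW}.

We now prove (2). Suitable $r$ and $r'$ exist by the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}. Suppose that the stated bound fails. By Lemma \ref{lem:reduce}, for arbitrarily large $n$ there is a reduced Berge-$G$-free $k$-graph $\cH$ on $n$ vertices with $pn^2$ hyperedges, where $p=(1+o(1))n^{-1/(7krr')}$. Add isolated vertices so that $|X|=|Y|=n$. Let $\Gamma$ be the part of the shadow between $X$ and $Y$. Its edges correspond bijectively to the hyperedges of $\cH$.

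Put $\delta=(p/2)^3$. Call an edge $xy$ of $\Gamma$ \emph{good} if there are at least $\delta n^2$ pairs $(b,c)\in Y\times X$ with $xb,bc,cy\in\Gamma$. At least half of the edges are good. Otherwise the remaining edges have density $p'>p/2$. By two applications of the Cauchy--Schwarz inequality, they support at least $(p')^4n^4$ closed walks $xbcy$ with $x\in X$. Then one of them has at least $(p')^3n^2$ pairs $(b,c)$, a contradiction.

Let $M=\lceil K\delta^{-2r}\rceil$, where $K$ is a sufficiently large constant. For $z\notin X\cup Y$, let $\Gamma_z$ consist of the good edges whose hyperedges contain $z$.

\begin{claim}\label{cl:matching}
No $\Gamma_z$ contains a matching of size $2M$.
\end{claim}
\begin{proof}
Suppose that $x_iy_i$, for $1\le i\le2M$, is such a matching. For each $i$, choose $c_i\in X$ and $b_i\in Y$ uniformly at random, and label $i$ as left or right with equal probability. All these choices are independent. Form a bipartite graph $J$ on the indices by joining a left index $i$ to a right index $j$ if $x_ib_j,\ b_jc_i,\ c_iy_j\in\Gamma$.

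For $(b,c)\in Y\times X$, let $f(b,c)$ be the fraction of indices $i$ with $x_ib,bc,cy_i\in\Gamma$. The edges $x_iy_i$ are good, so $f$ has average at least $\delta$. The fraction of ordered pairs $(i,j)$ with $x_ib,bc,cy_j\in\Gamma$ is at least $f(b,c)^2$. Therefore
\[\E|E(J)|\ge\frac{4\delta^2M^2-2M}{4}\ge\frac{\delta^2M^2}{2}.\]
The $8M$ vertices $x_i,y_i,b_i,c_i$ fail to be distinct with probability $O(M^2/n)$. This is $o(\delta^2)$, because $M^2/\delta^2=O(p^{-12r-6})=O(n^{6/7})$. So in some outcome they are distinct and $|E(J)|\ge\delta^2M^2/4$. For large $K$ this exceeds $ex(2M,G-v)$, and so $J$ contains a copy of $G-v$.

Map $v$ to $z$. Map a vertex placed at a left index $i$ to $x_i$ if it is adjacent to $v$, and to $c_i$ otherwise. Map a vertex placed at a right index $j$ to $y_j$ if it is adjacent to $v$, and to $b_j$ otherwise. Since $G$ is triangle-free, every edge of $G-v$ goes to an edge of $\Gamma$ of the form $x_ib_j$, $c_ib_j$ or $c_iy_j$. These edges are distinct and lie outside the matching, so each has its own hyperedge. For the edge from $v$ to the vertex at index $i$, use the hyperedge of $x_iy_i$. This gives a Berge-$G$, a contradiction.
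\end{proof}

By Claim \ref{cl:matching}, each $\Gamma_z$ has a vertex cover $S_z\subseteq X\cup Y$ of size at most $4M$. Put $\Delta=\lceil16M/p\rceil$. At most $pn/4$ vertices lie in more than $\Delta$ of the sets $S_z$. Delete these vertices. At least $pn^2/4$ good edges remain. Join each $z$ to the remaining vertices of $S_z$. The resulting bipartite graph has maximum degree at most $\Delta$, so it has a proper edge-coloring with $\Delta$ colors.

Consider the hyperedge $(x,y,z_1,\dots,z_{k-2})$ of a remaining good edge. For each $i$, choose one of $x,y$ that lies in $S_{z_i}$. Record whether it is in $X$ or in $Y$, and the color of its edge to $z_i$. There are at most $(2\Delta)^{k-2}$ possible records. Let $\Gamma'$ consist of the good edges with the most frequent one. Since $\Delta=O(p^{-6r-1})$ and $1+(k-2)(6r+1)<7kr$, we have
\[\frac{|E(\Gamma')|}{n^{2-1/r'}}=\Omega\big(p^{1+(k-2)(6r+1)}n^{1/r'}\big)\to\infty.\]

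Suppose that the record attaches $a-1$ of the indices $i$ to $X$. Every color class is a matching, so for each such index the vertices $x$ and $z_i$ determine each other. The same holds for $y$ and the other indices. Hence there are pairwise disjoint $a$-sets $X_x$ and $(k-a)$-sets $Y_y$ such that the hyperedge of each $xy\in\Gamma'$ is $X_x\cup Y_y$.

Repeatedly delete vertices of degree less than $|E(G)|$ from $\Gamma'$. This removes $O(n)$ edges, so what remains contains $Q_a$ with its left side in $X$. Place each block of $G$ inside the corresponding set $X_x$ or $Y_y$. For an edge of $G$ between two blocks, use the hyperedge of the corresponding edge of $Q_a$. An edge inside a block lies in at least $|E(G)|$ hyperedges, so we can give these edges unused hyperedges one at a time. Thus $\cH$ contains a Berge-$G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
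Since $G$ is $k$-degenerate, case (2) of Theorem \ref{thm:general} holds. By the result of \cite{AKS} quoted in Remark \ref{rem:AKS}, we may take $r=4d$.

Any $j$ blocks contain at most $(k-1)j$ vertices of $G$. So every subgraph of $Q_a$ has average degree at most $(k-1)d$. Take two disjoint copies of $Q_a$, and exchange the sides of one of them. Add one new vertex to each side and join it to the entire opposite side. The resulting bipartite graph $Q_a'$ is connected, and each of its subgraphs has a vertex of degree at most $(k-1)d+1\le kd$. Any copy of $Q_a'$ in a bipartite graph contains $Q_a$ in both orientations. Hence $z(n,Q_a)\le ex(2n,Q_a')$, and we may take $r'=4kd$. This gives the stated bound.

The last assertion follows because every $3$-degenerate graph is nearly bipartite, and every other graph has $\td_3(G)\ge1/2$ by \cite[Theorem 4]{LW}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
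\section{Proof of Theorem \ref{thm:two}}

Taking the pairs $\{u_i,w_i\}$ as left blocks and all other vertices as singleton right blocks gives a $(2,1)$-partition of $G^+_{s,t}$. So $\cH(a,b,c)$ contains a Berge-$G^+_{s,t}$ whenever $a+b\ge3$ and $n$ is large. If $a=b=1$, then $c\ge2$. In this case we place $v$ and $v'$ in the $c$-set, and the remaining bipartite graph between the two sides. Each edge at $v$ or $v'$ then lies in $\Omega(n)$ hyperedges, so we again get a Berge copy.

Since $\chi(G^+_{s,t})=3$, we have $\td_k(G^+_{s,t})\le1/2$. For the lower bound, take disjoint sets $X,Y$ of size $N$ and $Z_1,\dots,Z_{k-2}$ of size $\lfloor N/\log N\rfloor$, and put $Z=\bigcup_iZ_i$. Form a random $k$-partite graph $\Gamma$ as follows. Join $X$ completely to $Y$. Join each pair in $X\times Z$ with probability $N^{-3/5}$, and each other pair from different parts with probability $N^{-1/(5k)}$, all independently. Let $\cH$ be the $k$-graph of $k$-cliques of $\Gamma$.

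Given $x\in X$ and $y\in Y$, try to extend $xy$ to a clique by choosing vertices from $Z_1,\dots,Z_{k-2}$ in turn. At each step, every vertex of the next part is suitable with probability at least $N^{-4/5}$, independently. So the process fails with probability $o(N^{-2})$. Hence, with high probability, $\partial(\cH)$ contains all of $X\times Y$ and has density $1/2+o(1)$.

Put $K=5s+5$. With high probability, the following two statements hold as well.
\begin{enumerate}[(i)]
\item Any $s$ vertices have fewer than $K$ common neighbors in each $Z_i$.
\item Any two vertices of $Z$ have fewer than $K$ common neighbors in $X$.
\end{enumerate}
Indeed, as $s\ge6k$, in both situations a given vertex is a common neighbor with probability at most $N^{-6/5}$. So the probability of a violation is $O(N^s\cdot N^{-K/5})=o(1)$.

Fix such a graph $\Gamma$, let $t\ge(2k+1)K$, and suppose that $\Gamma$ contains $G^+_{s,t}$. By (i) for $A$ and $B$, all but at most $2kK$ of the edges $u_iw_i$ run between $X$ and $Y$. By the symmetry of $G^+_{s,t}$, we may assume that at least $K$ of these have $u_i\in X$. Then $A$ avoids $X$, and by (ii) it has at most one vertex in $Z$. Hence $A$ meets $Y$, so no $u_i$ lies in $Y$. Thus all but at most $2kK$ indices satisfy $u_i\in X$ and $w_i\in Y$.

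It follows that $v$ and $v'$ have at least $K$ common neighbors in each of $X$ and $Y$. This forces $v,v'\in Z$, contradicting (ii). Therefore $\Gamma$ is $G^+_{s,t}$-free, and $\cH$ is Berge-$G^+_{s,t}$-free.\qed

\end{document}
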